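\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Quenched response of all orders without uniformity,\\ and a dichotomy for random U(1) extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

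\begin{abstract}
Crimmins and Nakano proved quenched higher-order response for operator cocycles that mix exponentially fast and satisfy the Gou\"ezel--Keller--Liverani hypotheses, all uniformly in the noise. We remove the uniformity. Every constant may be a tempered random variable, and only the unperturbed cocycle is assumed to lose memory, at no prescribed rate. The remainder has the same order as in the uniform case. We show that this order is optimal and that neither temperedness nor loss of memory can be dropped. As applications, expanding on average maps in any dimension respond as smoothly as they are perturbed, up to the usual loss of derivatives, and over any non-atomic ergodic base a random U(1) extension of such maps responds to every smooth perturbation if and only if it is not cohomologous to a random constant.
\end{abstract}

\section{Introduction}

This paper concerns the dependence of a random dynamical system (RDS) on a parameter when the realisation of the noise is frozen. Let $M$ be a closed connected Riemannian manifold with normalised volume $m$, and let $\sigma$ be an invertible ergodic transformation of a Lebesgue space $(\Omega,\mathcal F,\PP)$. Given random smooth maps $T_{\ep,\om}\colon M\to M$, one studies the compositions
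\[
T^{(n)}_{\ep,\om}=T_{\ep,\sigma^{n-1}\om}\circ\dots\circ T_{\ep,\om}.
\]
In good cases their statistics are described by a distinguished family of probability measures which is \emph{equivariant}, meaning that $(T_{\ep,\om})_*\mu_{\ep,\om}=\mu_{\ep,\sigma\om}$ almost surely. The quenched response problem asks how smooth $\ep\mapsto\mu_{\ep,\om}$ is for a typical $\om$.

For deterministic systems there is an extensive theory; see \cite{Ruelle,Dol04} for the hyperbolic and partially hyperbolic cases. One of its main tools is the perturbation theorem of Gou\"ezel, Keller and Liverani (GKL) \cite{KL,GL}. Quenched response was proved by Sedro and Rugh \cite{SR} for uniformly expanding maps and by Dragi\v cevi\'c and Sedro \cite{DS} for maps close to an Anosov diffeomorphism. Crimmins and Nakano \cite{CN} obtained an abstract theorem of arbitrary order by applying GKL theory to a lift of the transfer operator cocycle. All of these results require estimates that are uniform in $\om$. Recent work treats sequential systems \cite{GaLu} and, again under uniform estimates, a base map that depends on the parameter \cite{DH26}.

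Uniformity fails as soon as the maps expand only on average \cite{Buzzi}. In that setting statistical stability goes back to \cite{FGTQ}, and we know of two response theorems, both of first order. Dragi\v cevi\'c, Giulietti and Sedro \cite{DGS} allow tempered constants and treat circle maps. Their abstract theorem assumes that the perturbed equivariant densities exist with a common tempered bound, and it gives an expansion at $\ep=0$ along a prescribed sequence $\ep_k\to0$. Dragi\v cevi\'c and Hafouta \cite{DH} avoid the sequence and obtain moment bounds. They assume decay of correlations for all the perturbed cocycles with a common constant in some $L^p(\PP)$, which they verify for sufficiently mixing bases. They also identify the obstacle to a general result: the multiplicative ergodic theorem produces rates, constants and null sets that depend on $\ep$.

Our main result overcomes this obstacle, at every order and over every ergodic base. The following statement is informal; see Theorems~\ref{thm:main} and~\ref{thm:nec} and Proposition~\ref{prop:sharp}.

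\begin{introthm}
Suppose that a family of Markov operator cocycles satisfies the GKL hypotheses of order $N$ with a tempered random variable in place of each constant, and that the unperturbed cocycle almost surely loses memory. Then all nearby cocycles mix exponentially fast with a common tempered constant, and their equivariant vectors have a Taylor expansion with remainder $O(|\ep|^{N-1+\eta})$, for the same range of $\eta$ as in \cite{CN}. If the hypotheses hold about every parameter, then for almost every $\om$ the equivariant vector is $C^{N-1,\eta}$ on a non-random interval. The range of $\eta$ cannot be enlarged, and neither temperedness nor loss of memory can be dropped.
\end{introthm}

We apply this first to expanding on average maps in any dimension. For $C^\infty$ families the equivariant density is almost surely jointly $C^\infty$ in the parameter and the point (Theorem~\ref{thm:exp}). We then turn to the partially hyperbolic example of \cite{CN}. There, as in \cite{NW,CNW}, the random maps are uniformly close to one U(1) extension satisfying Faure's partial captivity condition \cite{Faure}, and the perturbed maps are again U(1) extensions. We remove all three restrictions (Theorem~\ref{thm:U1}).

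\begin{introthm}
Let $T_\om(x,t)=(F_\om(x),t+\tau_\om(x))$ be a smooth random U(1) extension of an expanding on average system, with log-integrable norms. If $\tau$ is not cohomologous to a random constant, then every smooth perturbation with log-integrable norms has quenched response of all orders. If it is, and $\PP$ is non-atomic, then quenched linear response fails for some such perturbation.
\end{introthm}

For a single map, the corresponding dichotomy for exponential mixing is known \cite{Dol02,Tsujii08,BE}, and response for perturbations of such skew products was studied in \cite{Zhang,TZ}. Our proof uses a random version of Tsujii's virtual expansion \cite{Tsujii22}. In Theorem B the interval on which we obtain $C^k$ dependence may shrink as $k$ grows, and we do not know whether it must. We also make no claim about annealed response, which can fail in this generality \cite[Appendix A]{DGS}.

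Section~\ref{sec:prelim} fixes notation and proves two lemmas that take the place of multiplicative ergodic theory. Section~\ref{sec:abstract} contains the abstract theorem and its optimality, and Section~\ref{sec:appl} the applications. Appendix~\ref{app} proves a Sobolev estimate used for U(1) extensions.

\section{Preliminaries}\label{sec:prelim}

The following conventions hold throughout.
\begin{enumerate}
\item $(\Omega,\mathcal F,\PP)$ is a Lebesgue space and $\sigma$ is invertible, $\PP$-preserving and ergodic. Sets of full measure are taken to be $\sigma$-invariant.
\item $L(X,Y)$ is the space of bounded operators from $X$ to $Y$, and $L(X)=L(X,X)$.
\item The letter $C$ denotes constants that do not depend on $\om$, $\ep$ or the time $n$.
\end{enumerate}

\subsection{Operator cocycles}

An \emph{operator cocycle} on a separable Banach space $X$ is a map $A\colon\Omega\to L(X)$ such that $\om\mapsto A(\om)f$ is measurable for each $f$. We write $A^{(n)}(\om)=A(\sigma^{n-1}\om)\cdots A(\om)$. As in \cite{CN}, the \emph{lift} of $A$ acts on functions $f\colon\Omega\to X$ by
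\[
(\A f)(\om)=A(\sigma^{-1}\om)f(\sigma^{-1}\om),
\]
and $A$ is \emph{$\xi$-Markov}, for $\xi\in X^*$, if $\xi\circ A(\om)=\xi$. A \emph{normalised equivariant vector} is a measurable $v\colon\Omega\to X$ with $\A v=v$ and $\xi(v)=1$ almost surely.

\subsection{Tempered random variables}

A measurable $K\colon\Omega\to[1,\infty)$ is \emph{tempered} if $\frac1n\log K(\sigma^n\om)\to0$ almost surely as $n\to\pm\infty$. A non-negative function is called tempered if it is bounded by such a $K$. Sums and products of tempered variables are tempered, and so is $K$ whenever $\log K$ is integrable. If $K$ is tempered and $\delta>0$, then
\begin{equation}\label{eq:slow}
K_\delta(\om):=\sup_{n\in\Z}K(\sigma^n\om)e^{-\delta|n|}\ \text{ is tempered, and }\ K(\sigma^n\om)\le K_\delta(\om)e^{\delta|n|};
\end{equation}
see \cite[Chapter 4]{Arnold}. We also use that, for $\varphi\in L^1(\PP)$ and $c>\int\varphi\,d\PP$,
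\begin{equation}\label{eq:birk}
\sup_{n\ge0}\exp\Big(\sum_{i=0}^{n-1}\varphi\circ\sigma^{i}-cn\Big)\ \text{ is tempered,}
\end{equation}
and likewise for $\sigma^{-1}$. Indeed, for small $\delta>0$, Birkhoff's theorem in both time directions gives
\[
\sum_{i=k}^{k+n-1}\varphi(\sigma^i\om)\le n\int\varphi\,d\PP+\delta(2|k|+n)+C_\delta(\om)\qquad(k\in\Z,\ n\ge0),
\]
so the supremum at $\sigma^k\om$ is at most $e^{2\delta|k|+C_\delta(\om)}$.

\subsection{From good blocks to tempered bounds}

The next lemma uses a greedy decomposition of time, as in Steele's proof of Kingman's theorem \cite{Steele}; good and bad blocks also appear in \cite{Buzzi,FGTQ}. What matters for us is that $R$ and the null set do not depend on the sequences being estimated.

\begin{lemma}\label{lem:glue}
Let $K$ be tempered, $\beta\ge1$ and $0<\kappa<\theta<1$. There are $p>0$ and $\ell_0$ with the following property. For all $\ell\ge\ell_0$, $B\ge0$ and $G\in\mathcal F$ with $\PP(G)\ge1-p$, there is a tempered $R$ such that, for almost every $\om$, all non-negative sequences $(u_n)$, $(w_n)$ with
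\[
u_{k+n}\le K(\sigma^k\om)\beta^nu_k\quad(k,n\ge0),\qquad
u_{k+\ell}\le\kappa^\ell u_k+Bw_k\quad\text{whenever }\sigma^k\om\in G
\]
satisfy
\[
u_n\le R(\sigma^n\om)\Big(\theta^nu_0+\sum_{k<n}\theta^{n-k}w_k\Big)\qquad(n\ge0).
\]
If $K$ is constant and $G=\Omega$, then $R$ may be taken constant.
\end{lemma}

\begin{proof}
Choose $\kappa<\kappa_1<\kappa_2<\theta$. Then choose $p$ with $\kappa_1(\beta/\kappa_1)^{2p}<\kappa_2$, then $K_0$ with $\PP(K>K_0)\le p$, and finally $\ell_0$ with $K_0\kappa^{\ell_0}\le\kappa_1^{\ell_0}$. The set $G'=G\cap\{K\circ\sigma^\ell\le K_0\}$ has measure at least $1-2p$.

Fix $n$ and scan $[0,n)$ from the left. At time $k$, take the block $[k,k+\ell)$ if $\sigma^k\om\in G'$ and $k+\ell\le n$; otherwise skip $k$. A block starting at $k$ and followed by $g\ge0$ skipped times gives
\[
u_{k+\ell+g}\le K_0\beta^g(\kappa^\ell u_k+Bw_k)\le\kappa_1^{\ell+g}(\beta/\kappa_1)^g(u_k+B\kappa^{-\ell}w_k).
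\]
An initial run of $g$ skipped times gives $u_g\le K(\om)\beta^gu_0$. At most $\ell+b_k$ times in $[k,n)$ are skipped, where $b_k=\#\{k\le i<n:\sigma^i\om\notin G'\}$. Hence
\[
u_n\le K(\om)c_0u_0+B\kappa^{-\ell}\sum_{k<n}c_kw_k,\qquad c_k=\kappa_1^{n-k}(\beta/\kappa_1)^{\ell+b_k}.
\]
By \eqref{eq:birk} for $\sigma^{-1}$ and the choice of $p$, we have $c_k\le R_0(\sigma^n\om)\kappa_2^{n-k}$ with $R_0$ tempered. It remains to use $K(\om)\le K_\delta(\sigma^n\om)e^{\delta n}$ with $e^\delta=\theta/\kappa_2$. For the last assertion take $K_0=K$, so that $b_k=0$.
\end{proof}

The second lemma is a subadditive variant of an observation of Kesten \cite{Kesten}.

\begin{lemma}\label{lem:kesten}
Let $x_n\colon\Omega\to[0,\infty)$ be measurable, with $x_{k+n}(\om)\le x_n(\sigma^k\om)x_k(\om)$ and $x_n\le K\beta^n$ for some tempered $K$ and $\beta\ge1$. Suppose there are $\ell\ge1$ and a set $G$ of positive measure such that $x_n(\om)\le1/2$ whenever $n\ge\ell$ and $\om,\sigma^n\om\in G$. Then $x_n(\om)\le R(\sigma^n\om)\lambda^n$ for some $\lambda<1$ and tempered $R$.
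\end{lemma}

\begin{proof}
Let $t_0<t_1<\cdots$ be the times at which the forward orbit of $\om$ visits $G$, so that $t_i/i\to1/\PP(G)$. For $t_{i\ell}\le n<t_{(i+1)\ell}$,
\[
x_n(\om)\le x_{t_0}(\om)\,2^{-i}\,K(\sigma^{t_{i\ell}}\om)\,\beta^{t_{(i+1)\ell}-t_{i\ell}}.
\]
The last two factors are $e^{o(n)}$, so $\limsup x_n^{1/n}\le2^{-\PP(G)/\ell}$ almost surely. Thus $\PP(x_n\le\kappa^n)\to1$ for some $\kappa<1$. Apply Lemma~\ref{lem:glue} to $u_n=x_n(\om)$ with $B=0$.
\end{proof}

\section{A non-uniform stability theory for operator cocycles}\label{sec:abstract}

Fix $N\ge1$ and separable Banach spaces $E_N\subset\dots\subset E_0$ with $\|\cdot\|_{j-1}\le\|\cdot\|_j$. Fix $\xi\in E_0^*$ and $f_*\in E_N$ with $\xi(f_*)=1$, and put $V_j=E_j\cap\ker\xi$. For $|\ep|\le1$ let $A_\ep$ be a $\xi$-Markov operator cocycle on each $E_j$. No compactness, density or positivity is assumed.

\subsection{Main result}

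Let $K$ be tempered and $0<\alpha<1\le\beta$. The following conditions are required for all $n\ge0$ and $|\ep|\le1$, and for $\om$ in a set $\Omega_\ep$ of full measure.
\begin{enumerate}[label=(T\arabic*)]
\item $\|A^{(n)}_\ep(\om)\|_{L(E_0)}\le K(\om)\beta^n$.
\item $\|A^{(n)}_\ep(\om)f\|_1\le K(\om)\big(\alpha^n\|f\|_1+\beta^n\|f\|_0\big)$ for $f\in E_1$.
\item For $2\le j\le N$ there are $0<\alpha_j<1\le\beta_j$ such that, for $f\in E_j$,
\[
\|A^{(n)}_0(\om)f\|_j\le K(\om)\big(\alpha_j^n\|f\|_j+\beta_j^n\|f\|_{j-1}\big).
\]
\item There are operators $Q_l(\om)$, $1\le l<N$, with $\|Q_l(\om)\|_{L(E_i,E_{i-l})}\le K(\om)$ for $l\le i\le N$, such that $\Delta_j=A_\ep-A_0-\sum_{l=1}^{j-1}\ep^lQ_l$ satisfies
\[
\|\Delta_j(\om)\|_{L(E_i,E_{i-j})}\le K(\om)|\ep|^j\qquad(1\le j\le i\le N).
\]
\end{enumerate}
Our only mixing assumption is qualitative and concerns the unperturbed cocycle.
\begin{enumerate}[label=(M)]
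\item $y_n(\om):=\sup\{\|A_0^{(n)}(\om)f\|_0:f\in V_1,\ \|f\|_1\le1\}\to0$ almost surely.
\end{enumerate}
Put
\[
\eta_*=\frac{\log(1/\alpha)}{\log(\beta/\alpha)}\in(0,1].
\]

\begin{theorem}\label{thm:main}
Assume \textup{(T1)--(T4)} and \textup{(M)}. There are $\ep_0\in(0,1/2]$, $\kappa<1$, a tempered $R$ and a set $\Omega_*$ of full measure such that the following holds for $|\ep|\le\ep_0$ and $\om\in\Omega_*\cap\Omega_\ep$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $n\ge0$,
\begin{equation}\label{eq:mix}
\|A_\ep^{(n)}(\om)|_{V_1}\|_{L(E_1)}\le R(\om)\kappa^n.
\end{equation}
The limit $v_\ep(\om)=\lim_nA_\ep^{(n)}(\sigma^{-n}\om)f_*$ exists in $E_1$ and has norm at most $R(\om)$. Up to null sets, $v_\ep$ is the only normalised equivariant vector of $A_\ep$ in $E_1$.
\item There are measurable $v^{(k)}\colon\Omega\to V_{N-k}$, $1\le k<N$, with tempered norms, and for each $\eta\in(0,\eta_*)$ there is a tempered $R_\eta$, such that
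\begin{equation}\label{eq:taylor}
\Big\|v_\ep(\om)-v_0(\om)-\sum_{k=1}^{N-1}\ep^kv^{(k)}(\om)\Big\|_0\le R_\eta(\om)|\ep|^{N-1+\eta}.
\end{equation}
\item Suppose also that $\Omega_\ep$ does not depend on $\ep$, that \textup{(T3)} holds for every $A_\ep$, and that \textup{(T4)} holds with the same $K$ about every base point $\ep'\in[-1,1]$. Then, after decreasing $\ep_0$, for almost every $\om$ the map $\ep\mapsto v_\ep(\om)$ lies in $C^{N-1,\eta}([-\ep_0,\ep_0],E_0)$ for all $\eta\in(0,\eta_*)$, with tempered norm.
\item Suppose that $K$ is constant and $\|A_0^{(n)}(\om)|_{V_j}\|_{L(E_j)}\le C\rho^n$ for some $\rho<1$ and all $1\le j\le N$. Then the right side of \eqref{eq:taylor} may be replaced by $C|\ep|^{N-1+\eta_*}$ if $\beta>1$, and by $C|\ep|^N\log(1/|\ep|)$ if $\beta=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem of Crimmins and Nakano is the setting of (iv), where they obtain \eqref{eq:taylor} for $\eta<\eta_*$.\footnote{In the arXiv version of \cite{CN} the remainder bounds are printed only for $i=N$, and mixing only for $j\in\{1,N\}$. We compare with these hypotheses at all levels, as GKL theory requires. Some such reading is necessary. Take $N=2$, $E_0=E_1=\C\oplus\ell^1$, let $E_2$ carry the weight $n^2$, and put $A_\ep(t,x)=(t,x1_{\{n|\ep|\ge1\}})$. Then $\|A_\ep-A_0\|_{L(E_2,E_1)}\le\ep^2$, but $A_\ep$ is mixing only for $\ep=0$.} In that setting (T3) is automatic, as one sees by writing $f=(f-\xi(f)v_0)+\xi(f)v_0$. So even in the uniform case the remainder improves.
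\end{remark}

The next two results show that Theorem~\ref{thm:main} is sharp. The first concerns cocycles that are power bounded on the weak space, as transfer operators are on $L^1$.

\begin{theorem}\label{thm:nec}
Let $\PP$ be non-atomic and $N=1$. Suppose that $A_0$ satisfies \textup{(T2)} and $\|A_0^{(n)}(\om)\|_{L(E_0)}\le C_0$, but not \textup{(M)}. Then for every $G$ of positive measure there is $g\in L^\infty(\Omega,V_1)$, vanishing off $G$, such that
\begin{equation}\label{eq:coh}
u=\A_0u+g
\end{equation}
has no measurable solution $u\colon\Omega\to E_0$. The family $A_\ep(\om)f=A_0(\om)f+\ep\,\xi(f)g(\sigma\om)$ satisfies \textup{(T1)--(T4)}, after increasing $K$ and $\beta$, but has a normalised equivariant vector for at most one $\ep$.
\end{theorem}

\begin{proposition}\label{prop:sharp}
Let $N\ge1$ and $0<\alpha<1\le\beta$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a non-random family for which the remainder is comparable to the bound in Theorem~\ref{thm:main}\textup{(iv)} as $\ep\to0$.
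\item If $\beta>1$ and $\PP$ is non-atomic, there is a family satisfying \textup{(T1)--(T4)} and \textup{(M)} for which the remainder is almost surely not $O(|\ep|^{N-1+\eta_*})$.
\item If $k\colon\Omega\to[1,\infty)$ is measurable and not tempered, then $A_\ep(\om)(t,x)=(t,x/2+\ep k(\om)t)$ on $\C^2$, with $\xi(t,x)=t$, has no normalised equivariant vector for $\ep\ne0$.
\end{enumerate}
\end{proposition}

\subsection{The proof of Theorem \ref{thm:main}}

We begin with the stability of mixing, which is the main step. For constant $K$ and uniform mixing it is \cite[Proposition 1]{DS}.

\begin{proposition}\label{prop:stab}
Let $N=1$ and assume \textup{(T1)}, \textup{(T2)}, \textup{(T4)} and \textup{(M)}. Then \eqref{eq:mix} holds for all small $\ep$ and $\om\in\Omega_*\cap\Omega_\ep$, with $R$, $\kappa$ and $\Omega_*$ independent of $\ep$. In the setting of Theorem~\ref{thm:main}\textup{(iv)}, $R$ is constant.
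\end{proposition}

\begin{proof}
\emph{Step 1.} Let $f_n=A_\ep^{(n)}(\om)f$. By (T2), $\|f_{k+n}\|_1\le2K(\sigma^k\om)\beta^n\|f_k\|_1$. Fix $\alpha<\kappa<\theta<1$ and take $p,\ell_0$ from Lemma~\ref{lem:glue}. Choose $K_0$ so that $G=\{K\le K_0\}$ has measure at least $1-p$, and $\ell\ge\ell_0$ with $K_0\alpha^\ell\le\kappa^\ell$. By (T2) the lemma applies to $u_n=\|f_n\|_1$ and $w_n=\|f_n\|_0$, with $B=K_0\beta^\ell$. We obtain a tempered $R_1$, independent of $\ep$, with
\begin{equation}\label{eq:LY}
\|f_n\|_1\le R_1(\sigma^n\om)\Big(\theta^n\|f\|_1+\sum_{k<n}\theta^{n-k}\|f_k\|_0\Big).
\end{equation}

\emph{Step 2.} Write $x_n^\ep(\om)$ for the left side of \eqref{eq:mix}. By \eqref{eq:LY},
\[
x_n^0(\om)\le R_1(\sigma^n\om)z_n(\om),\qquad z_n=\theta^n+\sum_{k<n}\theta^{n-k}y_k,
\]
and $z_n\to0$ almost surely by (M). Egorov's theorem gives a set of positive measure on which $R_1$ is bounded and $z_n\to0$ uniformly. Hence Lemma~\ref{lem:kesten} applies to $x_n^0$. Since $y_n\le x_n^0$, there is $\kappa'<1$ such that
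\begin{equation}\label{eq:z}
R_1(\sigma^n\om)z_n(\om)=o\big((\kappa')^n\big)\quad\text{almost surely}.
\end{equation}

\emph{Step 3.} Telescoping and using (T1), (T2) and (T4), we get
\[
\|A_\ep^{(k)}(\om)-A_0^{(k)}(\om)\|_{L(E_1,E_0)}\le|\ep|H_k(\om),
\]
where $H_k$ is finite, measurable and independent of $\ep$. So \eqref{eq:LY} gives
\[
x_\ell^\ep(\om)\le R_1(\sigma^\ell\om)z_\ell(\om)+|\ep|R_1(\sigma^\ell\om)\sum_{k<\ell}H_k(\om)\qquad(\ell\ge1).
\]
Fix $\theta'\in(\kappa',1)$ and take $p,\ell_0$ from Lemma~\ref{lem:glue} for the pair $\kappa',\theta'$. By \eqref{eq:z} there is $\ell\ge\ell_0$ such that the first term is at most $(\kappa')^\ell/2$ outside a set of measure $p/2$. Then choose $\ep_0$ so that the second term, at $|\ep|=\ep_0$, has the same property. We have found one set $G$ of measure at least $1-p$ on which $x_\ell^\ep\le(\kappa')^\ell$ for all $|\ep|\le\ep_0$. Lemma~\ref{lem:glue} with $B=0$, followed by \eqref{eq:slow}, gives \eqref{eq:mix}.

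In the setting of (iv), $R_1$ and $H_k$ are constant and \eqref{eq:z} is uniform. So both applications of Lemma~\ref{lem:glue} can be made with $G=\Omega$.
\end{proof}

\emph{Mixing at the higher levels.} Suppose that $A_0$ satisfies the analogue of \eqref{eq:mix} on $V_{j-1}$, where $2\le j\le N$. Then (M) holds for the pair $(E_j,E_{j-1})$. By (T2) and (T3), Proposition~\ref{prop:stab} applies to this pair and the constant family $A_0$. By induction, $A_0$ satisfies the analogue of \eqref{eq:mix} on every $V_j$, $1\le j\le N$. Under the hypotheses of (iii), the same induction applied to the whole family gives these bounds for all small $\ep$, with common $R$ and $\kappa$.

\emph{Proof of} (i). Suppose that a cocycle $A$ satisfies the analogue of \eqref{eq:mix} on $V_j$ and that $g\colon\Omega\to V_j$ is measurable with tempered norm. By \eqref{eq:slow}, the series
\begin{equation}\label{eq:solve}
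u=\sum_{n\ge0}\A^ng
\end{equation}
converges, solves $u=\A u+g$, and has a tempered bound depending only on $R$, $\kappa$ and the bound for $g$. It is the only measurable $V_j$-valued solution. Indeed, a difference $d$ of two solutions satisfies $\|d(\om)\|_j\le R(\sigma^{-n}\om)\kappa^n\|d(\sigma^{-n}\om)\|_j$, and the right side tends to zero along a sequence of recurrence times. Taking $g=\A_\ep f_*-f_*$ and $v_\ep=f_*+u$ proves (i). It also shows that $v_0$ takes values in $E_N$, with tempered norm.

\emph{Proof of} (ii) \emph{and} (iv). We remove the null sets associated with $\ep=1/n$, $n\ge1$. Let $f\in E_{l+1}$. The Markov property and (T4) give $\sum_{k=1}^l\ep^k\xi(Q_kf)=O(\ep^{l+1})$ along this sequence, so $\xi(Q_lf)=0$. Also $Q_lf=\lim\ep^{-l}\Delta_lf$ in $E_0$. By induction on $l$, the lift $\mathbb Q_l$ therefore maps measurable $E_{l+1}$-valued functions to measurable $E_0$-valued ones. A function with values in $E_j$ that is measurable in $E_0$ is measurable in $E_j$, by the Lusin--Souslin theorem. Using \eqref{eq:solve}, we may thus define $v^{(0)}=v_0$ and
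\[
v^{(k)}=\sum_{n\ge0}\A_0^n\sum_{l=1}^k\mathbb Q_lv^{(k-l)}\in V_{N-k}\qquad(1\le k<N).
\]
These functions have tempered norms and satisfy $v^{(k)}=\A_0v^{(k)}+\sum_{l=1}^k\mathbb Q_lv^{(k-l)}$.

Put $P_\ep=\sum_{k=0}^{N-1}\ep^kv^{(k)}$ and $r_\ep=\A_\ep P_\ep-P_\ep$, which takes values in $V_1$. Expand $A_\ep$ to order $N-k-1$ in the $k$th term. The equations for the $v^{(k)}$ cancel the polynomial part and leave
\[
r_\ep(\sigma\om)=\sum_{k=0}^{N-1}\ep^k\Delta_{N-k}(\om)v^{(k)}(\om).
\]
We have $\|\Delta_j\|_{L(E_j,E_1)}\le CK|\ep|^{j-1}$. For $j=1$ this follows from (T2), and for $j\ge2$ from $\Delta_j=\Delta_{j-1}-\ep^{j-1}Q_{j-1}$. After enlarging $K$, we may therefore assume that $K\ge R$ and
\[
\|r_\ep\|_0\le K|\ep|^N,\qquad\|r_\ep\|_1\le K|\ep|^{N-1}.
\]
By \eqref{eq:mix}, $\A_\ep^n(P_\ep-f_*)\to0$ on $\Omega_*\cap\Omega_\ep$. Hence $v_\ep-P_\ep=\sum_{n\ge0}\A_\ep^nr_\ep$ there.

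For $\ep\ne0$ let $n_0=\lceil\log(1/|\ep|)/\log(\beta/\alpha)\rceil$, so that
\[
\alpha^{n_0}\le|\ep|\beta^{n_0},\qquad\beta^{n_0}\le\beta|\ep|^{\eta_*-1}.
\]
For $n\le n_0$ use (T1). For $n>n_0$ use (T2) for the first $n_0$ steps and \eqref{eq:mix} for the remaining ones. With \eqref{eq:slow} this gives
\[
\|(\A_\ep^nr_\ep)(\om)\|_0\le2K_\delta(\om)^3e^{3\delta n}|\ep|^N\cdot
\begin{cases}\beta^n&n\le n_0,\\ \beta^{n_0}\kappa^{n-n_0}&n>n_0.\end{cases}
\]
If $\kappa e^{3\delta}<1$, summation yields
\begin{equation}\label{eq:final}
\|v_\ep(\om)-P_\ep(\om)\|_0\le C_\delta K_\delta(\om)^3|\ep|^Ne^{3\delta n_0}\sum_{n=0}^{n_0}\beta^n.
\end{equation}
Since $n_0=O(\log(1/|\ep|))$, a small $\delta$ gives (ii). In the setting of (iv) all the tempered bounds above are constants. Then \eqref{eq:final} holds with $\delta=0$, which proves (iv).

\emph{Proof of} (iii). Mixing now holds at every level for all $|\ep'|\le\ep_0$. So the preceding argument applies about each such $\ep'$, with common tempered bounds and a common null set. Fix $\om$. We get polynomials $P_{\ep'}(\cdot)$ of degree less than $N$, whose coefficients have a common tempered bound, with
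\[
\|v_\ep-P_{\ep'}(\ep)\|_0\le R_\eta|\ep-\ep'|^{N-1+\eta}\qquad(|\ep|,|\ep'|\le\ep_0).
\]
On the interval between $\ep$ and $\ep'$ the polynomial $P_\ep-P_{\ep'}$ is bounded by twice the right side. By rescaling and equivalence of norms on polynomials,
\[
\|P_\ep^{(k)}(\ep)-P_{\ep'}^{(k)}(\ep)\|_0\le CR_\eta|\ep-\ep'|^{N-1+\eta-k}\qquad(0\le k<N).
\]
Thus the functions $\phi_k(\ep)=P_\ep^{(k)}(\ep)$ satisfy $\phi_0=v$ and $\phi_k'=\phi_{k+1}$ for $k<N-1$, and $\phi_{N-1}$ is $\eta$-H\"older with constant $CR_\eta$. \qed

\begin{remark}\label{rem:interval}
The proofs of (ii) and (iii) work on any interval $[-\ep_0,\ep_0]$, $\ep_0\le1/2$, on which the mixing bounds hold. So if (T1) and (T2) hold for several pairs $(\alpha,\beta)$, one interval serves for all of them.
\end{remark}

\subsection{The proofs of Theorem \ref{thm:nec} and Proposition \ref{prop:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
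The proof of \eqref{eq:LY} used only (T2). Together with power boundedness it gives a tempered $R$ with $\|A_0^{(n)}(\om)\|_{L(E_1)}\le R(\sigma^n\om)$.

Let $\mathcal Y$ be the Banach space of $g\in L^\infty(\Omega,V_1)$ vanishing off $G$, and let $S_ng=\sum_{k<n}\A_0^kg$. If $u$ solves \eqref{eq:coh}, then $\|S_ng\|_0\le\|u\|_0+C_0\|u\circ\sigma^{-n}\|_0$. So $g$ belongs to one of the closed sets
\[
\{g\in\mathcal Y:\PP(\|S_ng\|_0>q)\le1/8\text{ for all }n\},\qquad q=1,2,\dots
\]
Suppose that \eqref{eq:coh} is solvable for all $g\in\mathcal Y$. By Baire's theorem one of these sets contains a ball. Taking differences and rescaling, we find $q$ with
\begin{equation}\label{eq:tight}
\PP(\|S_ng\|_0>q)\le1/4\quad\text{for all $n$ and all }\|g\|_{\mathcal Y}\le1.
\end{equation}

Since $y_{n+k}\le C_0y_n$ and (M) fails, there is $c>0$ such that $\{\inf_ny_n>c\}$ has positive measure. Choose $R_0$ so that $G'=G\cap\{R\le R_0\}$ has positive measure, and put $\nu_n(\om)=\#\{0\le k<n:\sigma^{-k}\om\in G'\}$. By Birkhoff's theorem we may fix $n$ with $\PP(\nu_n>qC_0R_0/c)\ge3/4$.

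Take $U\subset\{\inf_ky_k>c\}$ with $0<\PP(U)\le1/(4n)$, and let $t$ be the first return time to $U$. For $\om\in U$ choose $f_\om$ measurably from a countable dense subset of the unit ball of $V_1$, so that $\|A_0^{(t(\om))}(\om)f_\om\|_0>c$. Define
\[
\phi(\sigma^k\om)=A_0^{(k)}(\om)f_\om\qquad(\om\in U,\ 0\le k<t(\om)).
\]
This defines $\phi$ almost everywhere, with $\|\phi\|_0\ge c/C_0$ and $\|\phi\|_1\le R$. So $g=1_{G'}\phi/R_0$ lies in the unit ball of $\mathcal Y$. Outside $\bigcup_{k<n}\sigma^kU$, a set of measure at most $1/4$, we have $S_ng=\nu_n\phi/R_0$. Hence $\PP(\|S_ng\|_0>q)\ge1/2$, contradicting \eqref{eq:tight}.

For the last assertion, note that
\[
A_\ep^{(n)}(\om)f=A_0^{(n)}(\om)f+\ep\,\xi(f)(S_ng)(\sigma^n\om),\qquad\|S_ng\|_1\le nR\|g\|_{\mathcal Y}.
\]
This gives (T1)--(T4). If $v_\ep$ and $v_{\ep'}$ were normalised equivariant vectors with $\ep\ne\ep'$, then $(v_\ep-v_{\ep'})/(\ep-\ep')$ would solve \eqref{eq:coh}.
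\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\vartheta=\beta/\alpha$. Let $E_j$ be the space of pairs $(t,x)$, with $t\in\C$ and $x=\sum_{n\ge0}x_n\mathbf b_n$, normed by $|t|+\sum_n\vartheta^{jn}|x_n|$, and let $\xi(t,x)=t$. The shift $S\mathbf b_n=\beta\mathbf b_{n-1}$, $S\mathbf b_0=0$, has norm $\beta\vartheta^{-j}$ at level $j$. Put $g_0=0$ and $g_\ep=\ep^N\mathbf b_{n(\ep)}$, where $n(\ep)=\lfloor\log(1/|\ep|)/\log\vartheta\rfloor$. Then $\|g_\ep\|_j\le|\ep|^{N-j}$ and $\|S^ig_\ep\|_1\le\alpha^i$. Define
\[
A_\ep(\om)(t,x)=(t,Sx+tk(\om)g_\ep).
\]
If $k=1$, the hypotheses of (iv) hold with $Q_l=0$. If $\beta>1$ and $k$ is tempered, (T1)--(T4) and (M) hold by \eqref{eq:slow}. In both cases all $v^{(l)}$ vanish and
\[
\|v_\ep(\om)-v_0(\om)\|_0=|\ep|^N\sum_{i=0}^{n(\ep)}\beta^ik(\sigma^{-i-1}\om).
\]
As $\beta^{n(\ep)}\asymp|\ep|^{\eta_*-1}$, the choice $k=1$ proves (a). For (b) take $k$ essentially unbounded with $\log k$ integrable, and keep only the last term of the sum.

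In (c), iterate the equivariance equation backwards and pass to recurrence times. If a normalised equivariant vector exists, this shows that $\sum_{i\ge1}2^{-i}k(\sigma^{-i}\om)<\infty$ almost surely. But for measurable $\varphi\ge0$, the upper limits of $\varphi(\sigma^n\om)/|n|$ as $n\to+\infty$ and as $n\to-\infty$ are almost surely both $0$ or both $\infty$ \cite[Proposition 4.1.3]{Arnold}. With $\varphi=\log k$, it follows that $k$ is tempered.
\end{proof}

\section{Applications to smooth random dynamical systems}\label{sec:appl}

\subsection{Equivariant densities}

For a local diffeomorphism $S$ of $M$ put
\[
\LL_Sf(x)=\sum_{S(y)=x}\frac{f(y)}{|\det D_yS|},\qquad\gamma(S)=\sup_y\|(D_yS)^{-1}\|.
\]
The operator $\LL_S$ contracts $L^1(m)$ and preserves $\xi(f)=\int f\,dm$.

Let $1\le r\le\infty$. A \emph{$C^{r+1}$-admissible family} is a measurable map $\om\mapsto T_{\cdot,\om}\in C^{r+1}([-1,1]\times M,M)$ such that each $T_{\ep,\om}$ is a local diffeomorphism and
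\[
\Gamma_j(\om)=2+\|T_{\cdot,\om}\|_{C^{j+1}([-1,1]\times M)}+\sup_\ep\gamma(T_{\ep,\om})
\]
has integrable logarithm for every integer $1\le j\le r$. The norms refer to a fixed embedding of $M$ in a Euclidean space. A single RDS is admissible if it is so as a constant family. We write $\LL_{\ep,\om}^{(n)}$ for the transfer operator of $T^{(n)}_{\ep,\om}$. An RDS is \emph{exact} if, almost surely, $\|\LL_\om^{(n)}f\|_{L^1}\to0$ for every $f\in L^1$ with $\xi(f)=0$.

Fix $p\in\{1,2\}$. Let $\W_0=L^1(m)$, and let $\W_j=W^{j,p}(M)$ for $j\ge1$. The norm $|f|_j$ on $\W_j$ is $\sum_{i\le j}\|\nabla^if\|_{L^1}$ if $p=1$. If $p=2$ it is $\|\Lambda^jf\|_{L^2}$, where $\Lambda=(1-\Delta_M)^{1/2}$.

\begin{lemma}\label{lem:deriv}
For an admissible family and integers $0\le l\le i\le r$, $i\ge1$, and smooth $f$,
\[
|\partial_\ep^l\LL_{\ep,\om}f|_{i-l}\le C\Gamma_i(\om)^C|f|_i.
\]
Consequently $\LL_\ep$ is an operator cocycle on each $\W_i$, and \textup{(T4)} holds about every base point on every scale of consecutive spaces $\W_i$ with $i\le r$.
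\end{lemma}

\begin{proof}
Integration against a test function shows that, for a vector field $Y$,
\[
\dv(Y\LL_Sf)=\LL_S\dv(fS^*Y),\qquad
\partial_\ep\LL_\ep f=-\LL_\ep\dv\big(f\,(DT_\ep)^{-1}\partial_\ep T_\ep\big),
\]
where $S^*Y=(DS)^{-1}Y\circ S$. Also $\|\LL_S\|_{L(L^2)}^2\le\|\LL_S1\|_\infty\le\sup|\det DS|/\inf|\det DS|$. Iterating the first identity over a finite spanning set of vector fields gives the case $l=0$. Iterating the second gives $\partial_\ep^l\LL_\ep=\LL_\ep D_l$. Here $D_l$ is a differential operator of order $l$ whose coefficients are bounded in $C^{i-l}$ by $C\Gamma_i^C$. This proves the estimate. Taylor's formula and the density of smooth functions give (T4). Measurability follows from the continuity of $S\mapsto\LL_Sf$ for smooth $f$.
\end{proof}

\subsection{The conditions (T1)--(T3) and (M)}

It suffices to check a Lasota--Yorke inequality for one large iterate, with no control on the weak constant or on the range of $\ep$.
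\begin{enumerate}[label=(LY$_j$),leftmargin=*]
\item There is $\kappa\in(0,1)$ such that the following event has probability tending to $1$ as $\ell\to\infty$: for some integer $q\ge1$,
\begin{equation}\label{eq:block}
|\LL^{(\ell)}_{\ep,\om}f|_j\le\kappa^\ell|f|_j+q|f|_0\quad\text{for all }f\in\W_j,\ |\ep|\le1/q.
\end{equation}
\end{enumerate}
For fixed $q$, \eqref{eq:block} defines a measurable set, since it can be tested on countably many $f$ and $\ep$. These sets increase with $q$. By Lemma~\ref{lem:deriv} and \eqref{eq:birk}, $\|\LL^{(n)}_{\ep,\om}\|_{L(\W_j)}\le K(\om)\beta^n$ for some tempered $K$ and some $\beta$. Choose first $\ell$ and then $q$ large, and apply Lemma~\ref{lem:glue}. We find that (LY$_j$) implies
\begin{equation}\label{eq:LYj}
|f_n|_j\le R(\sigma^n\om)\Big(\theta^n|f|_j+\sum_{k<n}\theta^{n-k}|f_k|_0\Big),\qquad f_n=\LL^{(n)}_{\ep,\om}f,
\end{equation}
for all $|\ep|\le1/q$. Here $\theta<1$, $R$ is tempered, and the null set is independent of $\ep$.

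\begin{proposition}\label{prop:crit}
Let $T$ be a $C^{r+1}$-admissible family and $1\le s\le r$ an integer. Suppose that $T_0$ is exact and that \textup{(LY$_j$)} holds for $1\le j\le s$. Then there is $\ep_0>0$ such that, for $|\ep|\le\ep_0$, the RDS $T_\ep$ satisfies the analogue of \eqref{eq:mix} on each of $\W_1,\dots,\W_s$ and has a unique equivariant family of probability densities
\[
h_{\ep,\om}=\lim_{n\to\infty}\LL^{(n)}_{\ep,\sigma^{-n}\om}1.
\]
For almost every $\om$, all $0\le k<s$ and all $\eta\in(0,1)$, the map $\ep\mapsto h_{\ep,\om}$ lies in $C^{k,\eta}([-\ep_0,\ep_0],\W_{s-1-k})$, with tempered norm.
\end{proposition}

\begin{proof}
Rescale $\ep$ so that \eqref{eq:LYj} holds for $|\ep|\le1$ and all $j\le s$, with the same $\theta$. Since $|f_k|_0\le|f|_0$, \eqref{eq:slow} gives, for every $\delta>0$,
\[
|f_n|_j\le CR_\delta(\om)\big((\theta e^\delta)^n|f|_j+e^{\delta n}|f|_0\big).
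\]
The unit ball of $\W_j$ is relatively compact in $L^1$ and the operators contract $L^1$. So exactness gives (M) for the pair $(\W_j,\W_0)$. Proposition~\ref{prop:stab} then gives the mixing bounds on a common interval.

Now apply Theorem~\ref{thm:main}(iii) and Remark~\ref{rem:interval} with $N=k+1$, $E_i=\W_{s-N+i}$, $f_*=1$, $\alpha=\theta e^\delta$ and $\beta=e^\delta$. The regularity follows because $\eta_*\to1$ as $\delta\to0$. Finally, mixing on $\W_1$ implies exactness by density. If $h'_\om$ is another equivariant density, then $|h'_{\sigma^n\om}-h_{\ep,\sigma^n\om}|_0\to0$, so $h'=h_\ep$ by recurrence.
\end{proof}

\subsection{Random maps that expand on average}

An admissible RDS is \emph{expanding on average} if $\lim\frac1n\log\gamma(T_\om^{(n)})<0$. The limit exists and is constant by Kingman's theorem. It suffices that $\int\log\gamma(T_\om)\,d\PP<0$.

\begin{theorem}\label{thm:exp}
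Let $T$ be a $C^{r+1}$-admissible family, and let $\mathcal I$ be the set of $\ep\in(-1,1)$ for which $T_\ep$ is expanding on average. Then $\mathcal I$ is open, and each $T_\ep$, $\ep\in\mathcal I$, has a unique equivariant density $h_{\ep,\om}$. For almost every $\om$ the following holds.

If $r<\infty$, then $\ep\mapsto h_{\ep,\om}$ is locally $C^{k,\eta}$ from $\mathcal I$ to $W^{r-1-k,1}(M)$, for all $0\le k<r$ and $\eta\in(0,1)$. If $r=\infty$, then $(\ep,x)\mapsto h_{\ep,\om}(x)$ is $C^\infty$ on $\mathcal I\times M$.
\end{theorem}

\begin{proof}
The exponent equals $\inf_n\frac1n\int\log\gamma(T^{(n)}_{\ep,\om})\,d\PP$, an infimum of continuous functions of $\ep$. So $\mathcal I$ is open. We verify the hypotheses of Proposition~\ref{prop:crit}, with $p=1$, about a point of $\mathcal I$, which we take to be $0$. The theorem then follows by covering $\mathcal I$ with countably many intervals for each $s$, and by Sobolev embedding when $r=\infty$.

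The chain rule on each inverse branch gives $|\LL_Sf|_j\le\gamma(S)^j|f|_j+B|f|_{j-1}$, where $B$ is locally bounded in $S\in C^{j+1}$. Moreover $|f|_{j-1}\le\delta|f|_j+C_\delta|f|_0$ for every $\delta>0$, by compactness. Hence \eqref{eq:block} holds for some $q$ whenever $\gamma(T^{(\ell)}_{0,\om})^j<\kappa^\ell$. This proves (LY$_j$).

For exactness we use the classical lower bound argument, and we drop the index $0$. By Egorov's theorem and Lemma~\ref{lem:kesten},
\begin{equation}\label{eq:gamma}
\gamma_n(\om):=\gamma(T^{(n)}_{\sigma^{-n}\om})\le R(\om)\lambda^n
\end{equation}
with $R$ tempered and $\lambda<1$. Thus $J(\om)=\sum_{k\ge1}\gamma_k(\om)\|d\log|\det DT_{\sigma^{-k}\om}|\,\|_\infty$ is tempered. Differentiating along inverse branches gives, for smooth $g>0$,
\begin{equation}\label{eq:dist}
\|d\log\LL^{(n)}_{\sigma^{-n}\om}g\|_\infty\le\gamma_n(\om)\|d\log g\|_\infty+J(\om).
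\end{equation}
Choose $J_0$ with $\PP(J\le J_0)>0$, and put $c_0=e^{-(J_0+1)\diam M}$. By \eqref{eq:dist}, every smooth positive probability density $g$ satisfies $\LL_\om^{(n)}g\ge c_0$ at all large $n$ with $J(\sigma^n\om)\le J_0$. By approximation in $L^1$, any two probability densities $g_\pm$ satisfy $\lim_n|\LL_\om^{(n)}(g_+-g_-)|_0\le2(1-c_0)$.

Let $f$ be real with $\xi(f)=0$, and let $c=\lim_n|\LL^{(n)}_\om f|_0$. Apply the last bound at $\sigma^k\om$ to the normalised positive and negative parts of $\LL_\om^{(k)}f$. This gives $c\le(1-c_0)|\LL_\om^{(k)}f|_0$. Letting $k\to\infty$, we get $c=0$.
\end{proof}

We record that \eqref{eq:dist} with $g=1$ also gives
\begin{equation}\label{eq:hbound}
e^{-J(\om)\diam M}\le h_\om\le e^{J(\om)\diam M}.
\end{equation}

\subsection{Random U(1) extensions}

Let $X$ be a closed connected Riemannian manifold, and give $M=X\times\R/\Z$ the product metric. Consider a $C^\infty$-admissible RDS
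\begin{equation}\label{eq:skew}
T_\om(x,t)=(F_\om(x),t+\tau_\om(x)),
\end{equation}
where $F$ is expanding on average and $\om\mapsto\tau_\om\in C^\infty(X,\R)$ is measurable. Let $h_\om$ be the equivariant density of $F$. As a function on $M$ it is an equivariant density of $T$. We say that $\tau$ is \emph{cohomologous to a random constant} if
\begin{equation}\label{eq:cob}
\tau_\om=u_{\sigma\om}\circ F_\om-u_\om+c_\om
\end{equation}
for measurable $u\colon\Omega\to C^\infty(X,\R)$ and $c\colon\Omega\to\R$. An \emph{admissible perturbation} of $T$ is any $C^\infty$-admissible family with $T_0=T$. It need not consist of skew products.

\begin{theorem}\label{thm:U1}
Let $T$ be as in \eqref{eq:skew}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $\tau$ is not cohomologous to a random constant. For every admissible perturbation and every $k\ge1$ there is $\ep_k>0$ with the following property. For $|\ep|\le\ep_k$ the RDS $T_\ep$ satisfies the analogue of \eqref{eq:mix} on $W^{k,2}(M)$ and has a unique equivariant density $h_{\ep,\om}$. For almost every $\om$, the map $(\ep,z)\mapsto h_{\ep,\om}(z)$ is $C^k$ on $[-\ep_k,\ep_k]\times M$.
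\item Suppose that $\tau$ is cohomologous to a random constant and that $\PP$ is non-atomic. Then there is an admissible perturbation with the following property. There are no equivariant probability measures $\mu_{\ep,\om}$, defined for small $\ep$, such that $\mu_{0,\om}=h_\om m$ and, almost surely, $\ep\mapsto\int\varphi\,d\mu_{\ep,\om}$ is differentiable at $0$ for all $\varphi\in C^\infty(M)$.
\end{enumerate}
\end{theorem}

From now on $p=2$. Following Tsujii \cite{Tsujii22}, for a local diffeomorphism $S$ and an integer $s\ge1$ put
\[
\Theta_s(S)=\sup_{z\in M}\ \sup_{\zeta\in T_z^*M,\,|\zeta|=1}\ \sum_{S(y)=z}|\det D_yS|^{-1}\,|(D_yS)^\top\zeta|^{-2s}.
\]
This quantity is submultiplicative under composition and is at most $\|\LL_S1\|_\infty\gamma(S)^{2s}$. The next lemma is a version of Tsujii's quasi-compactness estimate that is uniform in a parameter. It is proved in Appendix~\ref{app}.

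\begin{lemma}\label{lem:sob}
Let $S_\ep$ be a $C^\infty$ family of local diffeomorphisms of $M$, and let $a>\Theta_s(S_0)^{1/2}$. Then there is $q$ such that $|\LL_{S_\ep}f|_s\le a|f|_s+q|f|_0$ for all $f\in\W_s$ and $|\ep|\le1/q$.
\end{lemma}

In particular, (LY$_s$) holds for every $C^\infty$-admissible family with $\lim\frac1n\log\Theta_s(T_{0,\om}^{(n)})<0$. Part (a) of Theorem~\ref{thm:U1} therefore follows from Proposition~\ref{prop:crit} with $s$ large, Sobolev embedding, and the next two lemmas.

\begin{lemma}\label{lem:dich}
If $\tau$ is not cohomologous to a random constant, then $\lim\frac1n\log\Theta_s(T_\om^{(n)})<0$ for every $s\ge1$.
\end{lemma}

\begin{proof}
In this proof $\gamma_n$ and $J$ refer to $F$.

\emph{Step 1: a random covector.} A backward orbit of $x\in X$ at $\om$ is a sequence with $y_0=x$ and $F_{\sigma^{-k}\om}(y_k)=y_{k-1}$. Write $D_n=D_{y_n}F^{(n)}_{\sigma^{-n}\om}$. By the equivariance of $h$, the positive weights
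\[
P_{\om,x}(y_1,\dots,y_n)=\frac{h_{\sigma^{-n}\om}(y_n)}{h_\om(x)|\det D_n|}
\]
define a Markov probability measure on backward orbits. Put
\[
Z_n=\sum_{k=1}^n(D_k^\top)^{-1}d\tau_{\sigma^{-k}\om}(y_k)\in T_x^*X.
\]
By \eqref{eq:gamma}, $Z_n$ converges to a limit $Z$, uniformly in $x$ and in the orbit. Moreover $|Z_n|,|Z|\le H(\om)$ with $H$ tempered. If $Z'$ denotes the corresponding limit for the orbit $(y_n,y_{n+1},\dots)$ at $\sigma^{-n}\om$, then
\begin{equation}\label{eq:Zrec}
Z'=D_n^\top(Z-Z_n).
\end{equation}
Inverse branches and weights depend continuously on $x$, so the law of $Z$ is weakly continuous in $x$. By upper semicontinuity and compactness,
\[
a(\om):=\lim_{\rho\to0}\sup_{x,\zeta}P_{\om,x}(|Z-\zeta|\le\rho)=\max_{x,\zeta}P_{\om,x}(Z=\zeta).
\]
The function $a$ is measurable, since one may replace the balls by continuous cut-offs and the supremum by a countable one. By \eqref{eq:Zrec},
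\begin{equation}\label{eq:atom}
P_{\om,x}(Z=\zeta)=\sum_{y_1,\dots,y_n}P_{\om,x}(y_1,\dots,y_n)\,P_{\sigma^{-n}\om,y_n}\big(Z=D_n^\top(\zeta-Z_n)\big).
\end{equation}
Hence $a\le a\circ\sigma^{-1}$, and $a$ is almost surely constant.

\emph{Step 2: if $a>0$, then \eqref{eq:cob} holds.} Let $(x,\zeta)$ be a maximiser at $\om$. By \eqref{eq:atom}, every $(y_n,D_n^\top(\zeta-Z_n))$ is a maximiser at $\sigma^{-n}\om$. In particular it is an atom, so
\[
|\zeta-Z_n|\le\gamma_n(\om)H(\sigma^{-n}\om)\to0.
\]
Thus $Z=\zeta$ on \emph{every} backward orbit of $x$.

Let $o_\om(x')$ be the diameter of the set of values of $Z$ on the backward orbits of $x'$. It is continuous in $x'$ and measurable in $\om$. We have shown that it vanishes at maximisers. So $o_{\sigma^{-n}\om}$ vanishes on $(F^{(n)}_{\sigma^{-n}\om})^{-1}(x)$, and this set is $\gamma_n(\om)\diam X$-dense, by lifting geodesics. By recurrence, $o_{\sigma^{-n}\om}\to o_\om$ uniformly along a subsequence. Hence $o_\om=0$. So $Z$ defines a continuous one-form $Z_\om$ on $X$, and \eqref{eq:Zrec} becomes
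\[
F_\om^*Z_{\sigma\om}=Z_\om+d\tau_\om.
\]

Let $\mathfrak c$ be a smooth loop in $X$. Some multiple $i\mathfrak c$ lifts under $F^{(n)}_{\sigma^{-n}\om}$ to a loop $\tilde{\mathfrak c}$ of length at most $i\gamma_n(\om)\operatorname{length}(\mathfrak c)$. Then $i\int_{\mathfrak c}Z_\om=\int_{\tilde{\mathfrak c}}Z_{\sigma^{-n}\om}$, so
\[
\Big|\int_{\mathfrak c}Z_\om\Big|\le\gamma_n(\om)H(\sigma^{-n}\om)\operatorname{length}(\mathfrak c)\to0.
\]
Therefore $Z_\om=du_\om$ for a unique $u_\om\in C^1(X)$ with $\int u_\om h_\om\,dm=0$. This gives \eqref{eq:cob}, with $c_\om=\int\tau_\om h_\om\,dm$.

It remains to see that $u_\om$ is smooth. The mean-zero function $w=uh$ satisfies
\[
w_{\sigma\om}=\LL_{F_\om}w_\om+\LL_{F_\om}\big((\tau_\om-c_\om)h_\om\big).
\]
The last term has mean zero and is tempered in every $W^{j,1}(X)$, where $F$ mixes exponentially by the proof of Theorem~\ref{thm:exp}. By the uniqueness in \eqref{eq:solve}, $w_\om$ lies in all these spaces. Since $h_\om$ is smooth and positive, $u_\om$ is smooth.

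\emph{Step 3: if $a=0$, then the exponent is negative.} Let $(\zeta,\nu)$ be a unit covector at $(x,t)$. Its pull-back by $T^{(n)}_{\sigma^{-n}\om}$, at the preimage over $y_n$, is $(D_n^\top(\zeta+\nu Z_n),\nu)$. Hence
\begin{equation}\label{eq:theta}
\Theta_s(T^{(n)}_{\sigma^{-n}\om})\le\frac{\max h_\om}{\min h_{\sigma^{-n}\om}}\,I_n(\om),
\end{equation}
where
\[
I_n(\om)=\sup_{x,\zeta,\nu}\int\big(\gamma_n(\om)^{-2}|\zeta+\nu Z_n|^2+\nu^2\big)^{-s}\,dP_{\om,x}.
\]
Let $\nu_0=1/(4H(\om))$, where we take $H\ge1$. If $|\nu|\le\nu_0$, then $|\zeta+\nu Z_n|\ge1/2$ and the integrand is at most $(2\gamma_n)^{2s}$. If $|\nu|>\nu_0$, the integrand is at most $\nu_0^{-2s}$, and it is at most $(\gamma_n/(\nu_0\rho))^{2s}$ unless $|Z_n+\zeta/\nu|\le\rho$. So for every $\rho>0$,
\[
\limsup_nI_n(\om)\le\nu_0^{-2s}\sup_{x,\zeta'}P_{\om,x}(|Z-\zeta'|\le2\rho).
\]
As $a=0$, we get $I_n\to0$ almost surely. Choose a set of positive measure on which $J$ is bounded and $I_n\to0$ uniformly. By \eqref{eq:hbound} and \eqref{eq:theta}, Lemma~\ref{lem:kesten} applies to $x_n(\om)=\Theta_s(T_\om^{(n)})$. Its growth hypothesis follows from \eqref{eq:birk}.
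\end{proof}

\begin{lemma}\label{lem:exact}
If $\tau$ is not cohomologous to a random constant, then $T$ is exact.
\end{lemma}

\begin{proof}
Write $e_k(t)=e^{2\pi ikt}$, and say that a function $g(x)e_k(t)$ has mode $k$. Both $\LL_\om$ and composition with $T_\om$ preserve each mode. By density it suffices to treat smooth $f$ of a single mode $k$. The case $k=0$ is the exactness of $F$. Let $k\ne0$, $f_n=\LL_\om^{(n)}f$ and $c=\lim|f_n|_0$.

By Lemmas~\ref{lem:sob} and~\ref{lem:dich}, \eqref{eq:LYj} holds with $j=1$. Also $|f_n|_1\ge|k|\,|f_n|_0$. Fix $R_0$ with $\PP(R\le R_0)>0$, and let $n\to\infty$ along times with $R(\sigma^n\om)\le R_0$. This gives $|k|c\le R_0c/(1-\theta)$. So $c=0$ for all modes with $|k|>k_0:=R_0/(1-\theta)$.

For the remaining modes we use the duality argument behind Lin's criterion for exactness \cite{Lin}. Suppose that $c>0$. Choose $\Psi_n$ of mode $-k$ with $|\Psi_n|\le1$ and $\int\Psi_nf_n\,dm\ge c$. Along a diagonal subsequence, $\Psi_n\circ T^{(n-j)}_{\sigma^j\om}$ converges weak-$*$ in $L^\infty$ for each $j$. The limits $\Phi_j$ have mode $-k$ and satisfy
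\[
|\Phi_j|\le1,\qquad\Phi_j=\Phi_{j+1}\circ T_{\sigma^j\om},\qquad\int\Phi_0f\,dm\ge c.
\]
Take an integer $q>k_0$. For every smooth $g$ of mode $qk$,
\[
\int\Phi_0^q\,g\,dm=\int\Phi_n^q\,\LL_\om^{(n)}g\,dm\to0.
\]
Since $\Phi_0^q$ has mode $-qk$, it vanishes. This contradicts $\int\Phi_0f\,dm\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:U1}\textup{(b)}]
Put $\varphi_\om(x,t)=e^{2\pi i(t-u_\om(x))}$ and $\chi(\om)=e^{2\pi ic_\om}$. By \eqref{eq:cob}, $\varphi_{\sigma\om}\circ T_\om=\chi(\om)\varphi_\om$. By separability there is $w\in C^\infty(X,\R)$ such that $G=\{\|u_\om-w\|_\infty\le1/6\}$ has positive measure. On $G$, the integral $I(\om)=\int e^{2\pi i(w-u_\om)}h_\om\,dm$ has real part at least $1/2$.

Apply Theorem~\ref{thm:nec} to the cocycle $\operatorname{diag}(1,\chi)$ on $E_0=E_1=\C^2$, with $\xi$ the first coordinate. We get a bounded $g\colon\Omega\to\C$, vanishing off $\sigma G$, such that
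\begin{equation}\label{eq:twist}
z(\sigma\om)=\chi(\om)z(\om)+g(\sigma\om)
\end{equation}
has no measurable solution. Let $b=(g\circ\sigma)/(\pi i\chi I)$ on $G$ and $b=0$ elsewhere. After rescaling $g$ we have $|b|\le1/(4\pi)$. Define
\[
\psi_\om(x,t)=\operatorname{Re}\big(b(\om)e^{-2\pi i(t-w(x))}\big),\qquad
T_{\ep,\om}(x,t)=\big(F_\om(x),\,t+\tau_\om(x)+\ep\psi_\om(x,t)\big).
\]
All derivatives of $\psi_\om$ are bounded uniformly in $\om$, and $|\partial_t\psi_\om|\le1/2$. So this perturbation is admissible.

Suppose that measures $\mu_{\ep,\om}$ as in the statement exist. Equivariance gives
\[
\int\varphi_{\sigma\om}\,d\mu_{\ep,\sigma\om}=\chi(\om)\int\varphi_\om\big(1+2\pi i\ep\psi_\om\big)\,d\mu_{\ep,\om}+O(\ep^2).
\]
We have $\int\varphi_\om\,d\mu_{0,\om}=0$ and $\int\varphi_\om\psi_\om\,d\mu_{0,\om}=b(\om)I(\om)/2$. Divide by $\ep=1/n$ and let $n\to\infty$. The measurable function $z(\om)=\lim_nn\int\varphi_\om\,d\mu_{1/n,\om}$ then solves \eqref{eq:twist}, a contradiction.
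\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:sob}}\label{app}

We use the standard calculus of pseudodifferential operators \cite[Section 18.1]{Hor}: composition, invariance under diffeomorphisms, and the sharp G\aa rding inequality. The last says that a classical operator $P$ of order $0$ with non-negative principal symbol satisfies $\operatorname{Re}\langle Pg,g\rangle\ge-C\|\Lambda^{-1/2}g\|_{L^2}^2$. The constant is uniform over bounded families of such operators.

Write $\LL=\LL_{S_\ep}$, and let $Ug=g\circ S_\ep$ be its adjoint in $L^2$. The operator $\Lambda^{-2s}$ is classical, with principal symbol $|\zeta|^{-2s}$. Its kernel $k(y,y')$ is smooth off the diagonal. The kernel of $\LL\Lambda^{-2s}U$ at $(z,z')$ is
\[
\sum_{S_\ep(y)=z}\ \sum_{S_\ep(y')=z'}\frac{k(y,y')}{|\det D_yS_\ep|\,|\det D_{y'}S_\ep|},
\]
which is smooth for $z\ne z'$. Near the diagonal, the terms in which $y$ and $y'$ lie on different local inverse branches are smooth as well. Each remaining term is the kernel of $\Lambda^{-2s}$ transported by a branch and multiplied by $|\det D_yS_\ep|^{-1}$. Hence $\LL\Lambda^{-2s}U$ is a classical operator of order $-2s$, with principal symbol
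\[
\sum_{S_\ep(y)=z}|\det D_yS_\ep|^{-1}\,|(D_yS_\ep)^\top\zeta|^{-2s}.
\]
For small $\ep$ the branches can be chosen smoothly in $\ep$ over a fixed finite cover of $M$. So these operators form a bounded family.

Let $\mathcal K=\Lambda^s\LL\Lambda^{-s}$. Then $\mathcal K\mathcal K^*=\Lambda^s\LL\Lambda^{-2s}U\Lambda^s$ has order $0$, and its principal symbol is at most $\Theta_s(S_\ep)$. Fix $a'$ with $\Theta_s(S_0)<a'<a^2$. By continuity, $\Theta_s(S_\ep)\le a'$ for small $\ep$, and G\aa rding's inequality gives
\[
\|\mathcal K^*g\|_{L^2}^2\le a'\|g\|_{L^2}^2+C\|\Lambda^{-1/2}g\|_{L^2}^2.
\]
Let $\Pi$ be the spectral projection of $\Lambda$ onto $[\lambda,\infty)$. For $\lambda$ large,
\[
\|\Pi\mathcal K\|^2=\|\mathcal K^*\Pi\|^2\le a'+C/\lambda\le a^2,
\]
that is, $|\Pi\LL f|_s\le a|f|_s$. The operator $1-\Pi$ has finite rank and a smooth kernel, so $|(1-\Pi)\LL f|_s\le C|\LL f|_0\le C|f|_0$. Adding the two bounds proves the lemma. \qed

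\end{document}
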